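\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hH}{\widehat{\mathbb H}}
\newcommand{\hCC}{\widehat{CC}}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Aut}{Aut}

\title{Periodic cyclic homology of crossed products:\\ the inhomogeneous part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the contribution of an element of infinite order to the periodic cyclic homology of a crossed product $A\rtimes G$, with no hypothesis on the action. For commutative $A$ the contribution of any element depends only on the action of its centralizer on its fixed point scheme. If $G$ acts faithfully on some variety of dimension $d$ in characteristic zero, then $S^d=0$ on the inhomogeneous part of cyclic homology, for every $G$-algebra $A$. The exponent is optimal.
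\end{abstract}

\section{Introduction}

Let a group $G$ act on a unital algebra $A$ over a field $k$ of characteristic zero. The study of the cyclic homology of $A\rtimes G$ goes back to Burghelea \cite{Bu}, Feigin and Tsygan \cite{FT}, and Nistor \cite{Ni}. The cyclic complex splits over the conjugacy classes $[v]$ of $G$, and each summand is governed by the central extension
\begin{equation}\label{ext}
1\longrightarrow U=v^{\Z}\longrightarrow Z_v\longrightarrow N_v\longrightarrow 1,
\end{equation}
where $Z_v$ is the centralizer of $v$. The classes of infinite order make up the \emph{inhomogeneous part}. For these, \eqref{ext} has a class $\alpha\in H^2(N_v,\Z)$, and Nistor showed that it acts on $HC_*(A\rtimes G)_{[v]}$ as Connes' operator $S$.

Puschnigg \cite{Pu} expresses periodic cyclic homology through the relative bicomplexes
$$
\hCC{}^v(A)=\hCC(A\rtimes U:k\rtimes U)_{\{v\}}.
$$
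His answer is complete for $v$ of finite order. For $v$ of infinite order he assumes that $v$ acts trivially on $A$, so that $\hCC{}^v(A)=\hCC(A)$, and obtains
\begin{equation}\label{old}
HP_*(A\rtimes G)_{[v]}\simeq\hH_*\big(N_v,\hCC{}^v(A)\big)_{\alpha=1}.
\end{equation}
The right hand side is the homology of the cone of $\cap\alpha-\mathrm{id}$ on the continuous hyperhomology complex. This is \cite[Theorem 4.8]{Pu} in the form (4.44) of that paper; see Remark \ref{limit}. Ponge \cite{Pn} had constructed models over $N_v$ for a class of ``good'' actions, and applied them to clean actions on manifolds and smooth varieties. For general actions there are models over $Z_v$ \cite{GJ,Pn}, a model involving an enlargement of $A$ \cite[Theorem 4.1]{Pu}, and spectral sequences \cite{FT,Pn}.

Our first result removes the hypothesis on the action. Lift any free resolution of the $N_v$-module $k$ to a sequence $(\tP,\partial)$ of free $Z_v$-modules. Then $\partial^2=-(1-v^{-1})t$ for a unique operator $t$, which lifts $\cap\alpha$. Let $\widehat K$ be the completion of $\tP\otimes_{kZ_v}\Omega A$, and put $\delta=\partial+b+B$, where $b$ and $B$ are twisted by $v$. We show in Theorem \ref{main} that
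\begin{equation}\label{new}
HP_*(A\rtimes G)_{[v]}\simeq H_*\left(\widehat K_*\oplus\widehat K_{*-1},\
\begin{pmatrix}\delta&1-v^{-1}\\ t-1&-\delta\end{pmatrix}\right)
\end{equation}
for every $A$ and every $v$ of infinite order. Modulo $1-v^{-1}$ this complex is the cone in \eqref{old}. The correction is needed, as \eqref{old} is false for general actions (Proposition \ref{counter}).

The second result is a localization theorem. Let $A_v$ be the quotient of $A$ by the ideal generated by the elements $x-v(x)$, with $x$ central in $A$. Then
\begin{equation}\label{loc}
HP_*(A\rtimes G)_{[v]}\simeq HP_*(A_v\rtimes Z_v)_{\{v\}}
\end{equation}
for all $A$ and all $v\in G$ (Theorem \ref{localization}). If $A$ is commutative, $A_v$ is the ring of the fixed point scheme, and \eqref{old} holds for every action once the coefficients are replaced by $\hCC(A_v)$. Descriptions by fixed points were known for finite groups acting on finitely generated commutative complex algebras \cite{BDN}, and for clean actions on smooth varieties \cite{Pn}. We need no finiteness, smoothness or cleanness.

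The third result shows that the inhomogeneous part often vanishes. If $G$ acts on a variety of dimension $d$ in characteristic zero, and $v$ acts with infinite order, then
\begin{equation}\label{nil}
\alpha^d=0\quad\text{in }H^{2d}(N_v,\Q),
\end{equation}
and the exponent cannot be lowered (Theorem \ref{euler}, Example \ref{heis}). So all groups of automorphisms of such varieties satisfy the Burghelea conjecture in the sense of \cite{EM}, and they do so with arbitrary coefficient algebras. Among them are $\Aut(F_n)$, $\mathrm{Out}(F_n)$, and all linear groups in characteristic zero. Eckmann \cite{Ec} proved the conjecture for linear groups of finite rational homological dimension; further cases are collected in \cite{EM}.

It follows that \eqref{old} holds for all actions on finitely generated algebras with a polynomial identity, after division by the radical (Theorem \ref{PI}). It also follows that for a smooth affine variety $X$ and \emph{any} subgroup $G\subset\Aut(X)$
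\begin{equation}\label{smooth}
HP_*(\mathcal O(X)\rtimes G)\simeq\prod_{n\in\Z}\mathbb H_{*+2n}\Big(G,\bigoplus_{v\in G,\ |v|<\infty}\Omega^{-\bullet}_{\rm dR}(X^v)\Big).
\end{equation}

Several of our tools come from elsewhere. The operator $t$ is Eisenbud's \cite{Ei}. The triple $(\tP,\partial,t)$ is a para-$S$-module in the sense of Ponge, and we use his tensor product of such an object with a parachain complex \cite{Pn}. The algebras $A\langle G\rangle$ are Puschnigg's. The Koszul algebra used for \eqref{loc} is suggested by the link between twisted Hochschild homology and derived fixed loci; see \cite{ACH}. The proof of \eqref{nil} combines the $p$-adic method of Bass--Lubotzky, Bell--Poonen and Cantat--Xie \cite{BL,Po,CX}, which Abboud \cite{Ab} applied to nilpotent groups, with the idea behind Bott's vanishing theorem \cite{Bo}. We treat only algebraic crossed products.

\section{Preliminaries}

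\subsection{Cyclic complexes}

Complexes are concentrated in degrees $\geq0$ unless they are graded by parity. Operators on tensor products obey the Koszul sign rule. For a graded space $K$ we put $\widehat K=\prod_nK_n$, graded by parity.

\begin{definition}
An {\bf $S$-complex} $(K,D,t)$ is a chain complex $(K,D)$ with a chain map $t:K_*\to K_{*-2}$. With
$$
\Delta_\mu=\begin{pmatrix}D&0\\ t-\mu&-D\end{pmatrix},\qquad\mu\in\{0,1\},
$$
we put $\Fib K=(K_*\oplus K_{*-1},\Delta_0)$ and $\Per K=(\widehat K_*\oplus\widehat K_{*-1},\Delta_1)$.
\end{definition}

A mixed complex $(M,b,B)$ gives the $S$-complex
$$
\Tot M=\Big(\bigoplus_{j\geq0}Mu^{-j},\ b+SB,\ S\Big),
$$
where $u^{-j}$ has degree $2j$, and $S$ multiplies by $u$ and kills $Mu^0$. Its homology is $HC_*(M)$. The homology of $(\widehat M,b+B)$ is $HP_*(M)$. Quasi-isomorphisms of mixed complexes refer to $b$.

\begin{lemma}\label{per}
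\begin{itemize}
\item[i)] Let $\phi$ be a morphism of $S$-complexes. If $\Fib\phi$ is a quasi-isomorphism, so is $\phi$. If $\phi$ is a quasi-isomorphism, so is $\Per\phi$.
\item[ii)] $H_*(\Per\Tot M)\simeq HP_*(M)$ naturally.
\item[iii)] If a power of $t$ vanishes on $H_*(K)$, then $\Per K$ is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows by induction on $n$ from the five lemma and the exact sequence
$$
H_{n-1}K\to H_n\Fib K\to H_nK\to H_{n-2}K\to H_{n-1}\Fib K.
$$
The complex $\Per K$ is a shifted cone of $t-1$ on $\widehat K$, whose homology is $\prod_nH_nK$. This gives the second claim and iii). For $K=\Tot M$ the map $S$ is onto, so $S-1$ is onto on $\widehat K$. Its kernel is $\varprojlim_SK=\widehat M$, which proves ii).
\end{proof}

If a group $H$ acts on $M$ and $P$ is a free resolution of the $H$-module $k$, then $C_*(H,M)=(P\otimes_{kH}M,\partial+b,B)$ is a mixed complex. The continuous hyperhomology is $\hH_*(H,\widehat M)=HP_*(C_*(H,M))$. Thus we take coinvariants before completing.

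A chain algebra is a differential graded algebra in homological degrees $\geq0$. We use three theorems of Goodwillie \cite[III.4, IV.2.1, II.5.1]{Go}.
\begin{itemize}
\item[(G1)] If $E$ is a chain algebra with zero differential, then $S$ vanishes on the part of $HC_*(E)$ of positive internal degree. (This is his theorem on derivations, applied to $e\mapsto\deg(e)e$.)
\item[(G2)] For a chain algebra $E$, the map $HP_*(E)\to HP_*(H_0E)$ is an isomorphism.
\item[(G3)] For a nilpotent ideal $J$ of an algebra $R$, the map $HP_*(R)\to HP_*(R/J)$ is an isomorphism.
\end{itemize}

\subsection{Twisted complexes and auxiliary algebras}

Let $v$ be a central element of a group $Z$. Put $U=v^{\Z}$, $N=Z/U$ and
$$
f=1-v^{-1}\in kZ.
$$

\begin{definition}
A {\bf $v$-complex} is a graded left $kZ$-module with equivariant operators $b,B$ of degrees $-1,+1$ such that $b^2=B^2=0$ and $bB+Bb=f$.
\end{definition}

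These are parachain complexes in the sense of \cite{GJ}. Quasi-isomorphisms again refer to $b$. For a possibly non-unital $Z$-algebra $R$, put $C^v_n(R)=R^{\otimes(n+1)}$ and
$$
\tau(r_0\otimes\dots\otimes r_n)=v^{-1}(r_n)\otimes r_0\otimes\dots\otimes r_{n-1}.
$$
For $i<n$ the face $d_i$ multiplies $r_i$ and $r_{i+1}$, and $d_n=d_0\tau$. Put $\lambda=(-1)^n\tau$, $b=\sum_{i\leq n}(-1)^id_i$ and $b'=\sum_{i<n}(-1)^id_i$. On $\Omega^n_vR=C^v_n(R)\oplus C^v_{n-1}(R)$ define
$$
b(x,y)=(bx+(1-\lambda)y,\,-b'y),\qquad B(x,y)=\Big(0,\sum_{i=0}^n\lambda^ix\Big).
$$
The usual identities between these operators, together with $\lambda^{n+1}=v^{-1}$, show that $\Omega_vR$ is a $v$-complex. For $v=e$ it is the mixed complex $\Omega R$ of noncommutative forms, whose completion is $\hCC(R)$. In general the coinvariants $(\Omega_vR)_U$ form a mixed complex of $N$-modules, whose completion is the complex $\hCC{}^v(R)$ of the introduction.

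From now on $A$ is a unital $G$-algebra, and $u_gau_g^{-1}=g(a)$ in $A\rtimes G$. The summand $\Omega(A\rtimes G)_{[v]}$ is spanned by the tensors $a_0u_{h_0}\otimes\dots\otimes a_nu_{h_n}$ with $h_0\cdots h_n\in[v]$. Following \cite{Pu}, let $k\langle G\rangle$ be the algebra with basis $\langle g\rangle$, $g\in G$, and product $\langle g\rangle\langle h\rangle=\langle h\rangle$. The group acts on it by left translation, and diagonally on $A\langle G\rangle=A\otimes k\langle G\rangle$. The next lemma collects known facts (compare \cite{Ni} and \cite[3.3, 4.5]{Pu}) in the form we need.

\begin{lemma}\label{aux}
Let $v\in G$, $Z=Z_v$ and $M=\Omega_v(A\langle G\rangle)$.
\begin{itemize}
\item[i)] There is an isomorphism $C^v_*(A\langle G\rangle)_Z\simeq C_*(A\rtimes G)_{[v]}$ commuting with the faces and with $\tau$. Hence $M_Z\simeq\Omega(A\rtimes G)_{[v]}$.
\item[ii)] $M$ is degreewise free over $kZ$, and the map $M\to\Omega_vA$ given by $\langle g\rangle\mapsto1$ is a quasi-isomorphism.
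\item[iii)] $\Omega(A\rtimes Z)_{\{v\}}\to\Omega(A\rtimes G)_{[v]}$ is a quasi-isomorphism.
\item[iv)] If $v$ has finite order, the mixed complexes $\Omega(A\rtimes G)_{[v]}$ and $C_*(Z,(\Omega_vA)_U)$ are naturally quasi-isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
i) Send $a_0\langle g_0\rangle\otimes\dots\otimes a_n\langle g_n\rangle$ to
$$
u_{g_n}^{-1}u_va_0u_{g_0}\otimes u_{g_0}^{-1}a_1u_{g_1}\otimes\dots\otimes u_{g_{n-1}}^{-1}a_nu_{g_n}.
$$
This map is $Z$-invariant and commutes with $d_i$ and $\tau$. Every tuple with product in $[v]$ has the form $(g_n^{-1}vg_0,g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n)$, with $(g_i)$ unique up to left translation by $Z$. So the map is bijective on coinvariants.

ii) Freeness is clear. Both algebras have a left unit, so their $b'$-complexes are acyclic. The face $d_i$ omits the label $g_i$. Thus $(C^v_*(A\langle G\rangle),b)$ is the chain complex of the simplicial vector space $C^v_\bullet(A)\otimes k[G^{\bullet+1}]$, and the simplicial set $G^{\bullet+1}$ is contractible.

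iii) By ii) for $Z$ and for $G$, the map $\Omega_v(A\langle Z\rangle)\to M$ is a quasi-isomorphism of complexes of free $kZ$-modules. It remains one on coinvariants.

iv) The functor of $U$-coinvariants is exact, and $M_U$ is degreewise projective over $kZ$. So both maps in $M_Z\leftarrow C_*(Z,M_U)\to C_*(Z,(\Omega_vA)_U)$ are quasi-isomorphisms.
\end{proof}

\section{Cyclic complexes of crossed products}

\subsection{Lifted resolutions}

In this subsection and the next, $v$ is a central element of infinite order of $Z$. Then $f$ is a central non-zero-divisor of $kZ$, and $kZ/f=kN$. For a section $\sigma:N\to Z$, the class $\alpha$ is represented by the cocycle $c$ with
\begin{equation}\label{cocycle}
\sigma(m)\sigma(n)=v^{c(m,n)}\sigma(mn).
\end{equation}

Let $P$ be a resolution of $k$ by free right $kN$-modules. Choose free right $kZ$-modules $\tP_n$ with $\tP_n/f=P_n$, and $kZ$-linear lifts $\partial$ of the differentials. There is a unique $kZ$-linear operator $t$ of degree $-2$ with
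\begin{equation}\label{eis}
\partial^2=-ft.
\end{equation}
It commutes with $\partial$, because $\partial^2$ does. We call $(\tP,\partial,t)$ a {\bf lifted resolution}. The augmentation $\epsilon:\tP\to k$, taken to be zero in positive degrees, satisfies $\epsilon\partial=0$.

\begin{lemma}\label{lift}
\begin{itemize}
\item[i)] The reduction of $t$ modulo $f$ represents $\alpha\in\mathrm{Ext}^2_{kN}(k,k)$.
\item[ii)] The modules $Q_n=\tP_n\oplus\tP_{n-1}$, with differential $(x,y)\mapsto(\partial x+fy,\,tx-\partial y)$, form a free resolution of $k$ over $kZ$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Lift the bar resolution by replacing the last term $(-1)^r[n_1|\dots|n_{r-1}]n_r$ of its differential by $(-1)^r[n_1|\dots|n_{r-1}]\sigma(n_r)$. All but two terms of $\partial^2$ cancel, and one finds
\begin{equation}\label{bar}
t[n_1|\dots|n_r]=[n_1|\dots|n_{r-2}]\,\sigma(n_{r-1}n_r)\,\frac{v^{c(n_{r-1},n_r)}-1}{1-v^{-1}}.
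\end{equation}
The fraction is congruent to $c(n_{r-1},n_r)$ modulo $f$, so $t$ reduces to the cap product with $c$. Given a second lifted resolution, lift a comparison map to $\phi:\tP\to\tP'$, and write $\partial'\phi-\phi\partial=fh$. Then \eqref{eis} gives $\phi t-t'\phi=\partial'h+h\partial$. So $t$ and $t'$ define the same class.

ii) By \eqref{eis}, $Q$ is a complex. The map $(x,y)\mapsto x\bmod f$ is a surjective chain map $Q\to P$. A cycle $(fx',y)$ of its kernel has $y=-\partial x'$, and is therefore the boundary of $(0,x')$.
\end{proof}

\subsection{The complex attached to a lifted resolution}

For a $v$-complex $M$ put
\begin{equation}
K(M)=\big(\tP\otimes_{kZ}M,\ D=\partial+b+tB,\ t\big).
\end{equation}
This is an $S$-complex, since $D^2=\partial^2+t(bB+Bb)=0$. As $DB+BD=f$, the automorphism $\gamma(x,y)=(x+By,y)$ satisfies
\begin{equation}\label{gauge}
\gamma^{-1}\Delta_\mu\gamma=\begin{pmatrix}\delta_\mu&f\\ t-\mu&-\delta_\mu\end{pmatrix},\qquad\delta_\mu=\partial+b+\mu B.
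\end{equation}

\begin{prop}\label{K}
\begin{itemize}
\item[i)] The functor $K$ is exact and preserves quasi-isomorphisms.
\item[ii)] If $M$ is degreewise free over $kZ$, then
$$
\pi:K(M)\to\Tot(M_Z),\qquad x\otimes m\mapsto\sum_{j\geq0}\epsilon(t^jx)\,[m]\,u^{-j},
$$
is a quasi-isomorphism of $S$-complexes.
\item[iii)] If $\alpha^d=0$ in $H^{2d}(N,k)$, then $t^d$ is null-homotopic on $K(M)$ for every $M$.
\end{itemize}
\end{prop}

\begin{proof}
i) Exactness holds because $\tP$ is free. Filter by the degree in $\tP$. The filtration is finite in each total degree, and the associated graded differential is $b$.

ii) We have $\pi\partial=0$, $\pi b=b\pi$, $\pi B=B\pi$ and $\pi t=S\pi$. So $\pi$ is a morphism of $S$-complexes. Write $x_0$ for the coefficient of $u^0$ in $x$. The map
$$
r:\Fib\Tot(M_Z)\to(M_Z,b),\qquad r(x,y)=x_0-By_0,
$$
is a chain map. It is left inverse to the inclusion of $M_Z=\ker S$, which is a quasi-isomorphism because $S$ is onto. By \eqref{gauge} with $\mu=0$, the map $\gamma$ is an isomorphism from $Q\otimes_{kZ}(M,b)$ to $\Fib K(M)$. The composite $r\circ\Fib\pi\circ\gamma$ is the augmentation $Q\otimes_{kZ}M\to M_Z$. This is a quasi-isomorphism, by Lemma \ref{lift} and the freeness of $M$. Hence $\Fib\pi$ is a quasi-isomorphism, and Lemma \ref{per} applies.

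iii) By Lemma \ref{lift}, the reduction of $t^d$ is null-homotopic on $P$. So $t^d=\partial h+h\partial+fg$ for $kZ$-linear operators on $\tP$, with $h$ odd and $g$ even. Take the commutator with $\partial$ and cancel $f$. This gives $\partial g-g\partial=th-ht$. Therefore $H=h+gB$ satisfies
$$
DH+HD=\partial h+h\partial+fg+(\partial g-g\partial-th+ht)B=t^d.
$$
\end{proof}

\subsection{Koszul algebras}

Now let $v\in G$ have arbitrary order, and put $Z=Z_v$. Let $V$ be the centre of $A$, and let
$$
E=A\otimes\Lambda^*V
$$
with exterior generators $\xi_x$, $x\in V$, of degree one. Let $\kappa$ be the $A$-linear odd derivation with $\kappa(\xi_x)=x-v^{-1}x$. Then $(E,\kappa)$ is a chain algebra on which $Z$ acts, and $H_0E=A_v$.

\begin{prop}\label{koszul}
The operator $S$ vanishes on the cyclic homology of the mixed complex
$$
W_v=\Omega(E\rtimes Z)_{\{v\}}\big/\,\Omega(A\rtimes Z)_{\{v\}}.
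$$
\end{prop}

\begin{proof}
We shall remove $\kappa$ from the differential by a conjugation, and then apply (G1).

\medskip\noindent Step 1:
Put $Y_n=C^v_n(E\langle Z\rangle)$, with Koszul signs in $\tau$ and $d_n$. For an operator $T$ on $E$, let $T^{(i)}$ be its action on the $i$-th tensor factor. On $Y_n$ put $L=\sum_i\kappa^{(i)}$ and $\eta=(-1)^n$. Lemma \ref{aux} i) applies verbatim to $E$. So the $\{v\}$-parts of the Hochschild complex and of Connes' complex of $E\rtimes Z$ are
\begin{equation}\label{two}
(Y_Z,\ b+\eta L)\qquad\text{and}\qquad(Y_Z/(1-\lambda),\ b+\eta L).
\end{equation}
Their parts of exterior degree zero are the corresponding complexes of $A\rtimes Z$. As $k$ has characteristic zero, the quotients by these parts compute $HH_*(W_v)$ and $HC_*(W_v)$. The projection between them induces the map $I$ in Connes' exact sequence \cite[2.1, 2.2]{Lo}. We have to show that $I$ is onto.

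\medskip\noindent Step 2:
Choose a basis $(x_\nu)$ of $V$, and let $\iota_\nu=\partial/\partial\xi_{x_\nu}$. These are anticommuting $A$-linear odd derivations of $E$. Almost all of them vanish on any given element, and $\kappa=\sum_\nu(x_\nu-v^{-1}x_\nu)\iota_\nu$. The map $\sum_\nu x_\nu\otimes\iota_\nu:E\to V\otimes E$ does not depend on the basis, and is $Z$-equivariant. In particular
\begin{equation}\label{equi}
\sum_\nu x_\nu\otimes\iota_\nu(v^{-1}e)=\sum_\nu v^{-1}x_\nu\otimes v^{-1}\iota_\nu(e).
\end{equation}
For $x\in V$ and $0\leq j\leq n$, let $s_j(x):Y_n\to Y_{n+1}$ insert $x\langle g_j\rangle$ after the factor $e_j\langle g_j\rangle$. Define $Z$-equivariant maps
$$
h_j=\sum_\nu\Big(s_j(x_\nu)\sum_{i\leq j}\iota_\nu^{(i)}+s_j(v^{-1}x_\nu)\sum_{i>j}\iota_\nu^{(i)}\Big),\qquad\theta=\sum_{j=0}^n(-1)^jh_j.
$$
They satisfy
\begin{align}
d_ih_j&=h_{j-1}d_i\quad(i<j),& d_ih_j&=h_jd_{i-1}\quad(i>j+1),\label{h1}\\
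d_jh_j-d_jh_{j-1}&=\kappa^{(j)}\quad(1\leq j\leq n),& d_0h_0-d_{n+1}h_n&=\kappa^{(0)},\label{h2}\\
h_j\tau&=\tau h_{j-1}\quad(1\leq j\leq n),& h_0\tau&=\tau^2h_n.\label{h3}
\end{align}
Indeed, in \eqref{h1} with $i\leq n$ the two factors being multiplied lie on the same side of the insertion, and the identity is the Leibniz rule. For $i=n+1$, and in \eqref{h3}, the last factor is acted on by $v^{-1}$ and moves to the other side of the insertion. The terms in which it is differentiated agree by \eqref{equi}, and the other terms agree by inspection. For \eqref{h2}, recall that the inserted element is central in $E$. So $d_jh_j$ and $d_jh_{j-1}$ both multiply $e_j$ by it. They differ only in the terms containing $\iota_\nu^{(j)}$, where this element is $x_\nu$ and $v^{-1}x_\nu$ respectively. The same comparison applies to $d_0h_0$ and $d_{n+1}h_n$, since the latter multiplies $e_0$ by $v^{-1}x_\nu$ in every term.

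\medskip\noindent Step 3:
From \eqref{h1} and \eqref{h2} we get
$$
b\theta+\theta b=\sum_{j=0}^n(d_jh_j-d_{j+1}h_j)=L.
$$
Moreover $\theta L+L\theta=0$, because $L$ commutes with each $s_j(x)$ and anticommutes with each $\iota_\nu^{(i)}$. Modulo the image of $1-\lambda$, the operator $\tau$ acts on $Y_{n+1}$ as $(-1)^{n+1}$. So \eqref{h3} gives
$$
\theta\lambda\equiv(-1)^nh_n+\sum_{j=1}^n(-1)^{j-1}h_{j-1}=\theta.
$$
Thus $\theta$ acts on both spaces in \eqref{two}.

The operator $\Theta=\eta\theta$ preserves the total degree and lowers the exterior degree by one, so it is locally nilpotent. Since $\eta$ anticommutes with $b$ and $\theta$ and commutes with $L$, the ordinary commutators are $[\Theta,b]=\eta L$ and $[\Theta,\eta L]=0$. Consequently
\begin{equation}
e^{\Theta}\,b\,e^{-\Theta}=b+\eta L.
\end{equation}
The automorphism $e^\Theta$ is the identity in exterior degree zero, and commutes with the projection between the two spaces in \eqref{two}. It therefore identifies $I$ with the analogous map for the chain algebra $(E,0)$. That map is onto, by (G1) and Connes' exact sequence.
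\end{proof}

\section{The extension class}

A \emph{variety} is a reduced separated scheme of finite type over a field of characteristic zero. Automorphisms are taken over that field.

\begin{theorem}\label{euler}
Let a group $Z$ act on a variety $X$ of dimension $d$, and let $v\in Z$ be a central element which acts with infinite order. Then $\alpha^d=0$ in $H^{2d}(Z/v^{\Z},\Q)$.
\end{theorem}

We use two published results. Write $\Z_p\{x\}$ for the ring of power series over $\Z_p$ whose coefficients tend to zero.
\begin{itemize}
\item A finitely generated integral domain of characteristic zero embeds in $\Z_p$ for infinitely many primes $p$ \cite{Ca}.
\item Let $p\geq3$ and $x=(x_1,\dots,x_d)$. If $F\in\Z_p\{x\}^d$ is coefficientwise congruent to $x$ modulo $p$, there is $\Phi\in\Z_p\{x,s\}^d$ such that $\Phi(x,n)$ is the $n$-th iterate of $F$ for all $n\geq0$ \cite[Theorem 1]{Po}.
\end{itemize}

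\begin{proof}
Step 1:
Put $N=Z/v^{\Z}$. Rational cohomology is dual to homology, which commutes with directed unions. So we may assume that $Z$ is finitely generated. It also suffices to prove the vanishing with coefficients in some $\Q_p$.

Let $Z'\subset Z$ have finite index and contain $v^m$, $m\geq1$. The map $Z'/v^{m\Z}\to N$ has finite kernel, and its image has finite index. It is therefore injective on rational cohomology. It sends $\alpha$ to $m$ times the extension class of $(Z',v^m)$. We may thus replace $(Z,v)$ by $(Z',v^m)$, and we call this \emph{shrinking}.

Extend the ground field to its algebraic closure. Shrink so that every irreducible component of $X$ is stable, and replace $X$ by the smooth locus of a component on which $v$ has infinite order. This does not increase $d$. So we may assume that $X$ is smooth and irreducible.

\medskip\noindent Step 2:
Choose a finitely generated subring $R$ of the ground field and a smooth separated model $\mathcal X$ of $X$ over $R$, of finite type and with an $R$-point, such that the generators of $Z$ extend to automorphisms of $\mathcal X$. As $\mathcal X$ is flat and separated, all relations of $Z$ hold on it. Embed $R$ in $\Z_p$ with $p\geq3$, and change base. The resulting scheme is integral, and $v$ has infinite order on it.

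The set $\mathcal X(\mathbb F_p)$ is finite and nonempty, so after shrinking $Z$ fixes one of its points. Then $Z$ acts on the completed local ring $\Z_p[[T_1,\dots,T_d]]$. The local ring embeds in its completion, and its fraction field is the function field. So $v$ still has infinite order on the completion, and hence on the disc $(p\Z_p)^d$.

Substitute $T=px$. Now $Z$ acts on $\Z_p^d$ by elements of $\Z_p\{x\}^d$ whose reductions modulo $p$ are affine maps. The affine group over $\mathbb F_p$ is finite, so after shrinking we may assume that $v(x)\equiv x\bmod p$. Note that $Z$ acts on each of the finite sets $(\Z/p^r)^d$.

\medskip\noindent Step 3:
Let $\Phi(x,s)$ interpolate the iterates of $v$. By continuity, $\Phi(\Phi(x,s),s')=\Phi(x,s+s')$ for $s,s'\in\Z_p$. With $\zeta(x)=\partial_s\Phi(x,0)$ we get $\partial_s\Phi(x,s)=\zeta(\Phi(x,s))$. As $v$ acts nontrivially, $\zeta$ is nonzero at some point of $\Z_p^d$. After an affine change of coordinates over $\Z_p$, this point is $0$ and $\zeta(0)=(p^a,0,\dots,0)$ with $a\geq0$.

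For $y=(y_2,\dots,y_d)$ put
$$
\Psi(z,y)=p^{-2a}\,\Phi\big(p^{2a}(0,y),\,p^az\big).
$$
We have $\Phi(x,s)=x+s\zeta(0)$ up to terms of degree at least two. So $\Psi$ has coefficients in $\Z_p$, no constant term, and linear part the identity. It is therefore invertible under composition in $\Z_p[[z,y]]^d$.

Pass to the stabilizer of the ball $p^{2a+1}\Z_p^d$, which has finite index, and identify this ball with $(p\Z_p)^d$ by means of $p^{2a}\Psi$. The stabilizer acts by power series with coefficients in $\Z_p$. By the flow identity it contains $v^{p^{a+1}}$, which acts as $(z,y)\mapsto(z+p,y)$. Rename this element $v$.

Every $g\in Z$ commutes with $v$, and hence by continuity with all translations of $z$ by elements of $p\Z_p$. Therefore
\begin{equation}\label{skew}
g(z,y)=\big(z+\varphi_g(y),\ \bar g(y)\big),
\end{equation}
where $\varphi_g$ and the components of $\bar g$ lie in $\Z_p[[y]]$ and have constant terms in $p\Z_p$. We have $\bar v=\mathrm{id}$, $\varphi_v=p$, and $\varphi_{gh}=\varphi_h+\varphi_g\circ\bar h$.

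\medskip\noindent Step 4:
Let $\mathcal O\subset\Q_p[[y]]$ be the ring of series which converge on the open unit polydisc of $\mathbb C_p^{d-1}$. The group $N$ acts on this polydisc by the maps $\bar g$, and hence on the de Rham complex
$$
0\to\Q_p\to\mathcal O\to\mathcal O\otimes\Lambda^1(dy)\to\dots\to\mathcal O\otimes\Lambda^{d-1}(dy)\to0.
$$
This complex is exact. Indeed, the usual homotopy contracts a form of weight $n>0$ with the Euler vector field and divides by $n$. This preserves convergence, since $|1/n|_p\leq n$.

By \eqref{cocycle} and the identities after \eqref{skew},
$$
p\,c(m,n)=\varphi_{\sigma(n)}-\varphi_{\sigma(mn)}+\varphi_{\sigma(m)}\circ\overline{\sigma(n)}.
$$
So $\alpha$ vanishes in $H^2(N,\mathcal O)$. It therefore annihilates the cohomology of $N$ with coefficients in any equivariant $\mathcal O$-module.

Let $\mathcal F^i$ be the space of closed $i$-forms. Then $\mathcal F^d=0$, and the sequences
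$$
0\to\mathcal F^i\to\mathcal O\otimes\Lambda^i(dy)\to\mathcal F^{i+1}\to0
$$
are exact. Their long exact sequences show, by descending induction, that $\alpha^{d-i}$ annihilates $H^*(N,\mathcal F^i)$. As $\mathcal F^0=\Q_p$, we obtain $\alpha^d=0$.
\end{proof}

\begin{example}\label{heis}
The integral Heisenberg group acts faithfully on affine $d$-space by
$$
(z,y)\mapsto(z+l\cdot y+n,\ y+m),\qquad l,m\in\Z^{d-1},\ n\in\Z.
$$
Let $v(z,y)=(z+1,y)$. Then $N=\Z^{2d-2}$ and $\alpha$ is a symplectic form, so $\alpha^{d-1}\neq0$. The exponent in Theorem \ref{euler} is thus optimal for every $d\geq1$.
\end{example}

\section{Periodic cyclic homology of crossed products}

\subsection{Arbitrary actions}

\begin{theorem}\label{main}
Let $G$ be a group, $A$ a unital $G$-algebra, and $v\in G$ an element of infinite order. Let $(\tP,\partial,t)$ be any lifted resolution for $(Z_v,v)$. Put $K=\tP\otimes_{kZ_v}\Omega_vA$ and $\delta=\partial+b+B$. There are isomorphisms, natural in $A$,
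\begin{align}
HC_*(A\rtimes G)_{[v]}&\simeq H_*(K,\ \partial+b+tB),\label{HC}\\
HP_*(A\rtimes G)_{[v]}&\simeq H_*\left(\widehat K_*\oplus\widehat K_{*-1},\
\begin{pmatrix}\delta&1-v^{-1}\\ t-1&-\delta\end{pmatrix}\right).\label{HP}
\end{align}
Under the first, $S$ corresponds to $t$. The same formulas give the whole inhomogeneous part if $K$ is replaced, before completion, by the direct sum of these spaces over representatives of the conjugacy classes of infinite order.
\end{theorem}

\begin{proof}
Lemma \ref{aux} i), ii) and Proposition \ref{K} i), ii) give quasi-isomorphisms of $S$-complexes
$$
\Tot\Omega(A\rtimes G)_{[v]}\ \overset{\pi}{\longleftarrow}\ K(\Omega_v(A\langle G\rangle))\ \longrightarrow\ K(\Omega_vA).
$$
This proves \eqref{HC} and the statement about $S$. Apply $\Per$, and use Lemma \ref{per} and \eqref{gauge} with $\mu=1$, to obtain \eqref{HP}. A direct sum of quasi-isomorphisms is a quasi-isomorphism, so the same argument proves the last claim.
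\end{proof}

This proof works over a field of any characteristic. With the bar resolution and \eqref{bar}, all operators in \eqref{HP} are explicit.

On $(\Omega_vA)_U$ we have $f=0$. By \eqref{gauge} and Lemma \ref{lift} i), the homology of $\Per K((\Omega_vA)_U)$ is then the right hand side of \eqref{old}. So the projection onto coinvariants defines a natural map
\begin{equation}
\rho:HP_*(A\rtimes G)_{[v]}\longrightarrow\hH_*\big(N_v,\hCC{}^v(A)\big)_{\alpha=1}.
\end{equation}

\begin{cor}\label{semisimple}
If the automorphism of $A$ given by $v$ has finite order or is diagonalizable, then $\rho$ is an isomorphism.
\end{cor}

\begin{proof}
In both cases $\Omega_vA=\ker f\oplus f\Omega_vA$. So $f=bB+Bb$ is bijective on $f\Omega_vA$, and this complex is acyclic. Thus $\Omega_vA\to(\Omega_vA)_U$ is a quasi-isomorphism, and so is its image under $\Per K$.
\end{proof}

For trivial action of $v$ this is Puschnigg's result. Some hypothesis is necessary.

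\begin{prop}\label{counter}
There are a group $G$, a central element $v$ of infinite order, and a unital $G$-algebra $A$ such that
$$
HP_1(A\rtimes G)_{[v]}=0,\qquad\hH_1\big(N_v,\hCC{}^v(A)\big)_{\alpha=1}\simeq k.
$$
\end{prop}

\begin{proof}
By Kan and Thurston \cite{KT} there is a group $N$ with a homology equivalence $BN\to\mathbb{CP}^\infty$. Let $G$ be its central extension by $\Z=v^{\Z}$ whose class generates $H^2(N,\Z)$. Write $F_*(M)=H_*(\Per K(M))$.

The complex $\Omega_vk$ is quasi-isomorphic to $k$, and $t$ acts on $\prod_nH_{2n}(N,k)=\prod_{n\geq0}k$ as the shift. So $F_*(\Omega_vk)=k$, in even degree.

Let $A$ be $k\langle G\rangle$ with a unit adjoined. The augmentation ideal of $k\langle G\rangle$ has square zero, and the quotient of $A$ by it is $k\times k$ with trivial action. By (G3) and Theorem \ref{main},
$$
F_*(\Omega_vA)=HP_*(A\rtimes G)_{[v]}=k^2,
$$
in even degree. The retraction $A\to k$ gives $\Omega_vA=\Omega_vk\oplus M$, where $M$ is spanned by the tensors with at least one factor in $k\langle G\rangle$. Hence $F_*(M)=k$, in even degree.

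As $M$ is free over $kG$, the sequence $0\to M\overset{f}{\to}M\to M_U\to0$ is exact. On the complex \eqref{gauge}, the map $f$ is null-homotopic by $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. So $F_*(M_U)$ has dimension one in each parity, and $F_1((\Omega_vA)_U)=k$.
\end{proof}

\begin{remark}\label{limit}
In \cite[(4.29)]{Pu} the right hand side of \eqref{old} is written as a derived inverse limit of $\hH_*(N_v,\hCC(A))$ under $\cap\alpha$. This should be read as the cone \cite[(4.44)]{Pu} obtained in the proof there. For the group above and $A=k$, the literal inverse limit is $\prod_{n\in\Z}k$, whereas $HP_0(kG)_{[v]}=k$.
\end{remark}

\subsection{Localization at fixed points}

\begin{theorem}\label{localization}
Let $A$ be a unital $G$-algebra, and let $\Sigma$ be any set of pairwise non-conjugate elements of $G$. There is a canonical isomorphism
\begin{equation}\label{locsum}
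HP_*\Big(\bigoplus_{v\in\Sigma}\Omega(A\rtimes G)_{[v]}\Big)\simeq HP_*\Big(\bigoplus_{v\in\Sigma}\Omega(A_v\rtimes Z_v)_{\{v\}}\Big).
\end{equation}
In particular \eqref{loc} holds. If $A$ is commutative, then
\begin{equation}\label{comm}
HP_*(A\rtimes G)_{[v]}\simeq
\begin{cases}
\hH_*\big(Z_v,\hCC(A_v)\big)&\text{if }|v|<\infty,\\[2pt]
\hH_*\big(N_v,\hCC(A_v)\big)_{\alpha=1}&\text{if }|v|=\infty.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $E_v$ be the Koszul algebra of $v$, and consider the maps
$$
\Omega(A\rtimes G)_{[v]}\leftarrow\Omega(A\rtimes Z_v)_{\{v\}}\to\Omega(E_v\rtimes Z_v)_{\{v\}}\to\Omega(A_v\rtimes Z_v)_{\{v\}}.
$$
We show that each induces an isomorphism on $HP_*$ after summation over $\Sigma$. The first is a quasi-isomorphism by Lemma \ref{aux} iii). The second is injective with cokernel $W_v$. By Proposition \ref{koszul}, $S=0$ on $HC_*(\bigoplus_vW_v)$, so $HP_*(\bigoplus_vW_v)=0$ by Lemma \ref{per}.

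For the third, let $\mathcal E=\bigoplus_vE_v\rtimes Z_v$ be the direct sum of chain algebras. Applying (G2) to its unitalization, we see that $\Omega\mathcal E\to\Omega(H_0\mathcal E)$ induces an isomorphism on $HP_*$. The mixed complex $\Omega\mathcal E$ is the direct sum of $\bigoplus_v\Omega(E_v\rtimes Z_v)$ and the subcomplex spanned by tensors involving at least two different summands of $\mathcal E$. The same holds for $H_0\mathcal E$. So the sum of the third maps is a direct summand of $\Omega\mathcal E\to\Omega(H_0\mathcal E)$. This proves \eqref{locsum}.

If $A$ is commutative, $v$ acts trivially on $A_v$. Then \eqref{comm} follows from Lemma \ref{aux} iv) and Corollary \ref{semisimple}.
\end{proof}

\subsection{Vanishing of the inhomogeneous part}

\begin{theorem}\label{vanish}
Let $G$ act on a variety $X$ of dimension $d$, and let $A$ be any unital $G$-algebra. If $v\in G$ acts on $X$ with infinite order, then
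$$
S^d=0\ \text{ on }HC_*(A\rtimes G)_{[v]},\qquad HP_*(A\rtimes G)_{[v]}=0.
$$
If the kernel of the action on $X$ is a torsion group, the whole inhomogeneous part of $HP_*(A\rtimes G)$ vanishes. The exponent $d$ is optimal.
\end{theorem}

\begin{proof}
Theorem \ref{euler} gives $\alpha^d=0$. Hence $S^d=0$, by Theorem \ref{main} and Proposition \ref{K} iii), or by Nistor's theorem \cite{Ni}. The exponent does not depend on $v$. So Lemma \ref{per} applies to the direct sum over any set of such classes. For the group of Example \ref{heis} and $A=k$, \eqref{HC} identifies $S^{d-1}$ with the nonzero map $\cap\alpha^{d-1}$ on $H_*(\Z^{2d-2},k)$.
\end{proof}

The variety need not be related to $A$. The theorem applies to every linear group in characteristic zero. It applies to $\Aut(\Gamma)$ for every finitely generated $\Gamma\subset GL_r(\mathbb C)$, since this group acts faithfully on the variety $\mathrm{Hom}(\Gamma,GL_r(\mathbb C))$. It also applies to $\mathrm{Out}(F_n)$, which is linear for $n\leq2$ and acts faithfully on the $SL_2$-character variety for $n\geq3$ \cite{Ho}.

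\begin{cor}\label{affine}
Let $X$ be an affine variety over $k$, and let $G$ be any subgroup of $\Aut(X)$. Write $X^v$ for the fixed point scheme of $v$. Then
$$
HP_*(\mathcal O(X)\rtimes G)\simeq\hH_*\Big(G,\ \widehat{\bigoplus_{|v|<\infty}}\ \hCC(\mathcal O(X^v))\Big),
$$
where the coefficient complex is the completion of $\bigoplus_{|v|<\infty}\Omega(\mathcal O(X^v))$. If $X$ is smooth, \eqref{smooth} holds.
\end{cor}

\begin{proof}
By Theorem \ref{vanish} only the classes of finite order contribute. Apply \eqref{locsum} to a set of representatives of these, then Lemma \ref{aux} iv) to the $Z_v$-algebras $\mathcal O(X^v)$, and finally Shapiro's lemma. This gives the first formula.

If $X$ is smooth and $v$ has finite order, then $X^v$ is smooth. The Hochschild--Kostant--Rosenberg map $\Omega(\mathcal O(X^v))\to(\Omega^*_{\rm dR}(X^v),0,d_{\rm dR})$ is then a natural quasi-isomorphism of mixed complexes \cite[2.3, 3.4]{Lo}. The resulting hyperhomology complex is the product of the spaces $C_i(G,\bigoplus_v\Omega^j_{\rm dR}(X^v))$, with differential $\partial+d_{\rm dR}$. Grading it by $i-j$ gives \eqref{smooth}.
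\end{proof}

The finite type hypothesis cannot be dropped. The group of Proposition \ref{counter} acts faithfully on the polynomial ring $A=\mathrm{Sym}(kG)$. This ring has $k$ as an equivariant retract, so $HP_0(A\rtimes G)_{[v]}\neq0$.

Our last result covers in particular the finite type algebras considered in \cite{BDN}.

\begin{theorem}\label{PI}
Let $A$ be a finitely generated unital $k$-algebra satisfying a polynomial identity, and let $\bar A$ be its quotient by the Jacobson radical. For every action of a group $G$ on $A$ and every $v\in G$ of infinite order,
\begin{equation}\label{PIformula}
HP_*(A\rtimes G)_{[v]}\simeq\hH_*\big(N_v,\hCC{}^v(\bar A)\big)_{\alpha=1}.
\end{equation}
If $v$ acts on $\bar A$ with infinite order, both sides vanish, and $S^d=0$ on $HC_*(A\rtimes G)_{[v]}$ for an integer $d$ depending only on $A$.
\end{theorem}

\begin{proof}
We use the structure theory of finitely generated PI-algebras \cite[6.1, 6.3]{Ro}. The radical is nilpotent (Razmyslov, Kemer, Braun). The primitive quotients are central simple algebras of bounded degree over finite extensions of $k$ (Kaplansky, Amitsur--Procesi).

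By (G3) we may replace $A$ by $\bar A$ on the left of \eqref{PIformula}. If $v$ acts on $\bar A$ with finite order, Corollary \ref{semisimple} gives the formula.

All primitive quotients embed unitally in $M_r(\bar k)$ for a single $r$. So the homomorphisms $\bar A\to M_r(\bar k)$ separate the elements of $\bar A$. They form an affine variety over $\bar k$, on which $\Aut(\bar A)$ therefore acts faithfully. Let $d$ be its dimension. If $v$ acts on $\bar A$ with infinite order, then $\alpha^d=0$ by Theorem \ref{euler}. By Proposition \ref{K} iii), $t^d$ is null-homotopic on $K(\Omega_vA)$ and on $K((\Omega_v\bar A)_U)$. The remaining claims follow from Theorem \ref{main} and Lemma \ref{per}.
\end{proof}

\end{document}
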